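\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Small highly twisted knots have bounded bridge number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a knot with a prime, twist-reduced diagram in which every twist region has at least three crossings, or at least two if the diagram is alternating. We show that if the bridge number of $K$ exceeds an explicit universal constant, then its exterior contains a closed essential surface. For generic numbers of crossings in the twist regions, we determine exactly which of these knots have such a surface. Earlier existence theorems needed diagrams of a special shape, such as plats.
\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{large} if its exterior contains a closed essential surface, meaning an incompressible surface that is not boundary parallel. Otherwise it is \emph{small}. Call a diagram \emph{well twisted} if it is prime and twist-reduced, has at least two twist regions, and either has at least three crossings in every twist region, or is alternating and has at least two.

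In this paper we prove that a small knot with a well twisted diagram has bridge number at most $5\cdot 10^7$. Every such knot of greater bridge number has an essential meridional planar surface (Theorem~\ref{Main}). We also give a condition on the faces of the diagram that forces the knot to be large (Theorem~\ref{Sufficient}). The condition is necessary as well, unless the numbers of crossings satisfy a polynomial equation that depends only on the arrangement of the twist regions (Theorem~\ref{Generic}).

There is an algorithm that decides whether a given knot is large \cite{BCT}, but structural answers are known only for particular families. Two-bridge knots are small \cite{HT}, and a Montesinos knot is small exactly when it has at most three rational tangles \cite{Oertel}. Finkelstein and Moriah proved that highly twisted $2n$-plats with $n\geq3$ and at least five rows are large \cite{FM1,FM2}. Related results are due to Lustig and Moriah \cite{LM}, and to Wu \cite{Wu}, who needs twisting only at the ends of the rows. These proofs use the rows and columns of the diagram to locate a surface.

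For general highly twisted diagrams, Blair, Futer and Tomova bounded the genus of essential surfaces from below \cite{BFT}. Lazarovich, Moriah and Pinsky proved that three crossings per twist region give a hyperbolic link, and deduced a way to construct essential spheres from suitable curves in the diagram \cite{LMP}. To our knowledge it has remained open whether a sufficiently complicated highly twisted knot must have any such surface. Some exceptions are unavoidable, and they go beyond the two-bridge and Montesinos knots (Remark~\ref{Example}).

There is also reason to doubt a general existence theorem. Building on work of Agol \cite{Agol}, Worden produced small knots with arbitrarily large bridge number and Heegaard genus, by twisting many times along a family of circles \cite{Worden}. His circles surround many strands. Our result shows that high twisting along the crossing circles of a prime, twist-reduced diagram never produces such a family.

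The proof has a topological part and a combinatorial part. In the first, a compressing disk is put in standard position, following Menasco \cite{Menasco} and the version for twist regions in \cite{LMP}. Its Euler characteristic is then shared out among regions labeled by words, a method used in \cite{MT,HTT,LMP}. The outcome is that two suitably separated sets of faces, which we call cores, give an essential sphere. For diagrams with three crossings per twist region, this step overlaps with the construction in \cite{LMP}. The second part, in Sections~\ref{Circuits} and~\ref{Bridge}, shows that two such cores exist whenever the diagram has large tree-width. Diagrams of small tree-width are covered by a theorem of de Mesmay, Purcell, Schleimer and Sedgwick \cite{dMPSS}.

\section{Twist regions and cores}

Let $D$ be a diagram of a knot $K$ on a sphere $P\subset S^3$. A \emph{twist region} is a maximal chain of bigons, or a crossing that meets no bigon. The crossings within a twist region are assumed to alternate. The diagram is \emph{prime} if every circle meeting it transversely in two points bounds a disk without crossings. It is \emph{twist-reduced} if every circle that meets it only at two crossings, passing through each between opposite corners, bounds a disk containing just a chain of bigons between those crossings. From now on $D$ is well twisted.

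Collapsing each twist region to a vertex gives a 4-valent plane graph $G$. Of the four corners at a vertex, two opposite ones lie at the \emph{ends} of the chain of bigons, and the other two lie along its \emph{sides}. The faces containing them are the \emph{end faces} and \emph{side faces} of the twist region. We call $G$, with its corners so labeled, the \emph{template} of $D$. The words edge and face always refer to the template. We fix a checkerboard coloring of the faces.

\begin{lemma}\label{Template}
The four faces at a vertex of $G$ are distinct, and $G$ has no loops. Two faces share at most one edge. No two twist regions have the same pair of side faces.
\end{lemma}

\begin{proof}
Adjacent corners have different colors. If the side faces of a twist region agreed, a circle passing between two of its crossings would contradict primeness. If the end faces agreed, then primeness, applied to circles running along its two sides, would show that $D$ has no other twist region. A loop would put two opposite corners in one face. The second statement follows from primeness. For the third, apply twist-reducedness to a circle through the two side faces and one crossing of each twist region.
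\end{proof}

A \emph{core} is a nonempty set $\Phi$ of faces with the following property: whenever an end corner of a twist region lies in a face of $\Phi$, so does at least one of its other three corners. Two cores are \emph{separated} if no vertex of $G$ meets a face of each.

All circles in $P$ will miss the twist regions and be transverse to the edges. Capping a circle $\gamma$ with disks above and below $P$ gives a sphere $S_\gamma$. It bounds two tangles, whose diagrams are the two sides of $\gamma$. A face of a tangle diagram is a \emph{boundary face} if it meets $\gamma$, and an \emph{interior face} otherwise. A core of a tangle diagram is required to consist of interior faces.

Suppose that both side faces of a twist region $v$ in a tangle diagram are boundary faces. Then an arc with endpoints on $\gamma$ runs through these faces and across $v$. Rotating the part of the ball on one side of this arc by one half turn for each crossing of $v$ removes those crossings. We call this homeomorphism of tangles \emph{untwisting} $v$. In the diagram, $v$ is replaced by two parallel strands, and one part is turned over if $v$ had an odd number of crossings. The two end faces of $v$ merge, and all other interior faces are unchanged.

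\begin{lemma}\label{Trivial}
If a tangle diagram has no core, then the tangle is trivial.
\end{lemma}

\begin{proof}
We induct on the number of twist regions. If there are none, an interior face would be a core. So the diagram consists of disjoint arcs.

Otherwise, some twist region $v$ has boundary faces at both sides and at one end. This is clear if there are no interior faces. If there are some, it holds because the set of all interior faces is not a core. Untwist $v$. Every interior face of the new diagram is an interior face of the old one that did not meet $v$. Hence the new diagram has no core.
\end{proof}

\section{Standard position for compressing disks}

We say that a tangle diagram, with its marked twist regions, is \emph{taut} if it satisfies the following conditions.
\begin{enumerate}
\item[(T1)] Every face is a disk, and meets $\gamma$ in at most one arc.
\item[(T2)] The side faces of each twist region are distinct, no two twist regions have the same pair of side faces, and two faces share at most one edge.
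\item[(T3)] Every twist region has at least three crossings, or the diagram is alternating and every twist region has at least two.
\item[(T4)] If both side faces of a twist region are boundary faces, then both end faces are interior.
\end{enumerate}

\begin{lemma}\label{Reduce}
A tangle with a taut diagram is homeomorphic to one with a taut diagram in which no twist region has two boundary side faces.
\end{lemma}

\begin{proof}
It is enough to check that untwisting such a twist region $v$ preserves tautness. By (T4), two interior faces merge into an interior face $f$. The side faces of $v$ are cut in half and reglued to form two boundary faces $f'$ and $f''$. So (T1) and (T4) persist. Condition (T3) persists because untwisting is a flype that carries the crossings of $v$ out to $\gamma$, and flypes preserve alternation.

A new failure of (T2) would involve both parts of the diagram, and these have only the faces $f$, $f'$ and $f''$ in common. Side faces have the same color. So a twist region with both side faces among these three had the same side faces as $v$, which is impossible. There is no edge between $f'$ and $f''$. In each part, the only edges between $f$ and $f'\cup f''$ are the two that met $v$, and these join up across the former site of $v$.
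\end{proof}

Let $T$ be a tangle in a ball $X$, with a diagram as in the conclusion of Lemma~\ref{Reduce}. Enclose each twist region in a ball, its \emph{box}, so that $T$ lies in $P$ outside the boxes. The endpoints of the two strings in a box divide its equator into four arcs, which we identify with the corners of the twist region.

A box with $t$ crossings contains a twisted disk separating its two strings. The boundary of this \emph{box disk}, placed to meet the equator minimally, crosses each end once and each side $t$ times. It is thereby cut into arcs lying alternately above and below $P$. We label an arc $E$ if it joins an end to a side, and $S$ if it joins the two sides. Around the box disk the labels read
\begin{equation}\label{Word}
E\,S^{t-1}\,E\;E\,S^{t-1}\,E .
\end{equation}
An arc labeled $E$ goes around one endpoint of a string. If the arc lies above $P$, that string is the understrand at the crossing nearest the endpoint. If it lies below $P$, the string is the overstrand.

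Suppose that $\partial X-T$ is compressible in $X-T$. Each box is a regular neighborhood of its two strings together with an arc joining them. By general position with respect to these arcs, some compressing disk $\Delta$ meets the boxes only in parallel box disks. Among all such compressing disks transverse to $P$, choose $\Delta$ to minimize, in this order, the number of box disks, the number of points of $\partial\Delta\cap\gamma$, and the number of closed curves of $\Delta\cap P$ in the faces. We then say that $\Delta$ is in \emph{standard position}.

\begin{lemma}\label{Standard}
A disk $\Delta$ in standard position has the following properties.
\begin{enumerate}
\item It meets each face only in arcs, and $\partial\Delta$ meets $\gamma$.
\item No arc has both endpoints on $\gamma$.
\item No arc has both endpoints on the same corner of a box.
\item The arcs and the box disks cut $\Delta$ into disks.
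\end{enumerate}
\end{lemma}

\begin{proof}
A closed curve that is innermost in a face can be removed by a disk swap. The punctures of $\partial X$ lie on $\gamma$, so an essential curve meets $\gamma$. This gives (1).

By (T1), an outermost arc violating (2) cuts off a disk from its face. Boundary compressing $\Delta$ along it gives two disks of lower complexity, and one of them is a compressing disk.

An outermost arc violating (3) also cuts off a disk from its face. Push $\Delta$ across this disk and into the box. If the endpoints of the arc lay on different box disks, these are joined into one disk that can be pushed out of the box, contrary to minimality. If they lay on the same box disk, then the piece of the equator between them separates two string endpoints on one side of that disk. After the push, $\Delta$ contains a curve on the boundary of the box that encloses just one string endpoint. This curve bounds a disk in $\Delta$, giving a 2-cycle that meets $T$ exactly once. That is impossible.

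The part of $X$ outside the boxes and on one side of $P$ is a ball. If (4) fails, some piece of $\Delta$ is compressible in such a ball. The compressing curve bounds a subdisk of $\Delta$ that is not contained in the piece. By (1), this subdisk contains a box disk. A disk swap then reduces the complexity.
\end{proof}

\section{Decomposing a compressing disk into regions}

Keep $\Delta$ in standard position, and collapse each box disk to a point. The arcs in the faces, together with $\partial\Delta$, form a graph that divides $\Delta$ into polygonal \emph{regions}. A corner of a region at a box disk inherits the label $E$ or $S$. A corner on $\partial\Delta$ is labeled $B$. In this way each region has a cyclic word.

\begin{lemma}\label{Short}
A word of length less than four is $EE$, $EES$, $SSS$ or $BBE$. If the diagram is alternating, then $EE$ does not occur.
\end{lemma}

\begin{proof}
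The letters $B$ come in consecutive pairs. The boundary of a region passes to a face of the opposite color at each $E$, and keeps its color at each $S$. So a word without $B$ has an even number of letters $E$. It remains to exclude $S$, $SS$, $BB$ and $BBS$.

The word $S$ contradicts (T2). For $SS$, condition (T2) puts both letters at the same box, contradicting Lemma~\ref{Standard}(3). The word $BB$ contradicts Lemma~\ref{Standard}(2). The word $BBS$ would give a twist region with two boundary side faces.

In a region $EE$, both letters go around the same edge, by (T2). They lie at opposite ends of that edge, by Lemma~\ref{Standard}(3). So the edge is an understrand at both ends or an overstrand at both ends, and the diagram is not alternating.
\end{proof}

We will declare some corners to be \emph{heavy} and the rest \emph{light}. Every $B$ is heavy, and there will be exactly four heavy corners at each box disk.

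\begin{lemma}\label{Euler}
Let a region with $n$ corners, $h$ of them heavy, contribute $1-n/2+h/4$. Then the contributions add up to $\chi(\Delta)=1$.
\end{lemma}

\begin{proof}
The sum counts each region and each interior vertex with weight $1$, and each interior edge with weight $-1$. It counts boundary vertices with weight $1/2$ and boundary edges with weight $-1/2$. There are equally many boundary vertices and boundary edges.
\end{proof}

The contribution of a region is nonpositive if $n\geq4$, if $n=3$ and $h\leq2$, or if $n=2$ and $h=0$.

\begin{lemma}\label{Incompressible}
If a tangle $T\subset X$ has a taut diagram, then $\partial X-T$ is incompressible in $X-T$.
\end{lemma}

\begin{proof}
Otherwise, Lemma~\ref{Reduce} lets us take a disk $\Delta$ as above. We choose the heavy corners so that no region contributes positively, contradicting Lemma~\ref{Euler}. Two corners at a box disk are \emph{neighbors} if they are consecutive in \eqref{Word}. Each $E$ has exactly one neighbor labeled $S$.

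Suppose first that every twist region has at least three crossings. Begin by making an $S$ heavy when it has a neighbor labeled $E$. There are four of these at each box disk, and each has one neighbor $E$ and one neighbor $S$. The only regions that now contribute positively are triangles $SSS$ with three heavy corners. Call them \emph{bad}.

The six neighbors of the corners of a bad triangle come in three pairs, one across each of its edges. Exactly three of the six are labeled $E$. So across some edge, the adjacent region has an $E$ at one endpoint and an $S$ at the other. Make this $E$ heavy, and make its neighbor in the bad triangle light. Do this once for each bad triangle. No $E$ is used twice, so each box disk still has four heavy corners.

Every triangle $SSS$ now has a light corner. A heavy $E$ is next to an $S$ in the word of its region, so it does not occur in $EE$ or $BBE$. Suppose both letters $E$ of a region $EES$ are heavy. Then there are bad triangles across both edges at its corner $S$. Both neighbors of that corner are labeled $S$, so it is light. By Lemma~\ref{Short}, no region contributes positively.

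Suppose instead that the diagram is alternating. Begin by making the four corners $E$ at each box disk heavy. By Lemma~\ref{Short}, only the regions $BBE$ contribute positively. For each of them, make its $E$ light, and make the neighbor of that $E$ labeled $S$ heavy. The edge between these two corners runs to $\partial\Delta$. So the $S$ lies in a region whose word contains $BB$, and that word has length at least four. If the same $S$ were used twice, both of its edges would run to $\partial\Delta$, and its twist region would have two boundary side faces. So each box disk still has four heavy corners, and again no region contributes positively.
\end{proof}

\section{Essential spheres and separated cores}

We use the following consequence of \cite[Theorem~2.0.3]{CGLS}. If the exterior of a knot in $S^3$ contains an essential surface with meridional boundary, then it contains a closed essential surface that stays incompressible after every non-integral surgery. In particular, the knot is large.

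\begin{theorem}\label{Sufficient}
Let $K$ have a well twisted diagram whose template has two separated cores. Then some sphere $S_\gamma$ meets $K$ in at least four points and is incompressible in the exterior of $K$. Hence $K$ is large.
\end{theorem}

\begin{proof}
Call a core connected if the union of its closed faces is connected. Each component of a core is a core, so we may take the two cores to be connected. Some circle separates them. Among all circles with a core of interior faces on each side, choose $\gamma$ to meet $G$ in the fewest points. By primeness it meets $G$ in at least four.

Fix one side of $\gamma$, and a connected core $\Phi$ on that side. Consider an arc on this side with endpoints on $\gamma$, which passes only through boundary faces and crosses $j\leq1$ edges. It cuts the side into two parts, and one of them contains $\Phi$. The boundary of that part also has a core on each side. By minimality, the other part contains at most $j$ points of $\gamma\cap G$.

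Taking $j=0$, on both sides of $\gamma$, shows that $\gamma$ meets each face of $G$ in at most one arc. Together with Lemma~\ref{Template}, this gives (T1) and (T2). Taking $j=1$ and using primeness shows that an edge between two boundary faces runs to $\gamma$.

Suppose (T4) fails at a twist region $v$ on our side. Both side faces and one end face of $v$ are boundary faces, so the two edges at that end run to $\gamma$. Push $\gamma$ across $v$. This changes $S_\gamma$ by an isotopy that preserves $K$, and it does not change $|\gamma\cap G|$. The only face newly met by $\gamma$ is the other end face of $v$. That face is not in $\Phi$, because none of the other three faces at $v$ is. So the new circle is again minimal, and our side has one twist region fewer.

After finitely many such moves our side is taut. By Lemma~\ref{Incompressible}, the original sphere $S_\gamma$ is incompressible on this side. The same argument applies to the other side. An incompressible surface in a knot exterior is boundary incompressible unless it is an annulus, so the punctured sphere is essential.
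\end{proof}

For the converse we use Hatcher's theorem on boundary slopes to control Dehn fillings, as Agol and Worden do \cite{Agol,Worden}. Let $M$ be a compact, orientable, irreducible 3-manifold bounded by tori. The argument of \cite{Hatcher} gives finitely many subspaces of $H_1(\partial M;\mathbb R)$, each isotropic for the intersection form, with the following property. The boundary of any two-sided, incompressible, boundary incompressible surface can be oriented, coherently on each torus, so that its class lies in one of these subspaces.

\begin{theorem}\label{Generic}
Let $G$ be a template with $m$ vertices and without two separated cores. There is a nonzero real polynomial $Q$ in $m$ variables with the following property. If a knot $K$ has a well twisted diagram with template $G$ and signed crossing numbers $t_1,\dots,t_m$, and if $Q(t_1,\dots,t_m)\neq0$, then $K$ is small.
\end{theorem}

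\begin{proof}
Write $t_i=\epsilon_i+2k_i$ with $\epsilon_i\in\{0,1\}$. Encircle the $i$th twist region by a crossing circle $C_i$, which bounds a disk $Z_i$ meeting $K$ twice. The exterior $M$ of $K\cup C_1\cup\dots\cup C_m$ depends only on $G$ and the $\epsilon_i$. It is hyperbolic, and so irreducible \cite{FP}. In a suitable basis $\mu_i,\lambda_i$ for the homology of the $i$th torus, independent of the $k_i$, the meridian of $C_i$ is $\mu_i+k_i\lambda_i$.

Intersect one of Hatcher's subspaces with the span of all the $\mu_i$ and $\lambda_i$. Enlarge the result to a Lagrangian subspace $V$ of that span. Take the determinant whose columns are a basis of $V$ and the $m$ vectors $\mu_i+k_i\lambda_i$. This is a polynomial in the $k_i$. Its coefficients are the determinants obtained by using either $\mu_i$ or $\lambda_i$ for each $i$. One of these is nonzero, since every Lagrangian subspace is transverse to some coordinate Lagrangian subspace \cite[\S41]{Arnold}. Let $Q$ be the product of these polynomials, written in terms of the $t_i$, over all of Hatcher's subspaces and all choices of the $\epsilon_i$ that give a knot.

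Suppose that $Q(t_1,\dots,t_m)\neq0$ and that $F$ is a closed essential surface in the exterior of $K$. The knot is hyperbolic \cite{LMP,Menasco}, so $\chi(F)<0$. Isotope $F$ to meet the circles $C_i$ minimally. Then $F\cap M$ is incompressible. It is not an annulus, so it is boundary incompressible. If it had boundary, some $V$ would contain a nonzero combination of the $\mu_i+k_i\lambda_i$. Hence $F$ misses every $C_i$.

Now $F$ meets each $Z_i$ in closed curves. Surger $F$ along an innermost curve enclosing at most one point of $K$. This is either a trivial compression or a meridional one. After a trivial compression we discard the sphere that splits off. A meridional compression preserves both incompressibility and the Euler characteristic of the punctured surface, and we keep a component of negative Euler characteristic. After repeating this, every curve of $F\cap Z_i$ encloses both points of $K\cap Z_i$. So a smaller disk through these two points misses $F$. Expanding a neighborhood of that disk to the $i$th box, we may assume that $F$ misses all the boxes.

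Subject to this, minimize the number of curves of $F\cap P$. By incompressibility, $F$ then meets each side of $P$ in disks. Therefore $F$ is a sphere $S_\gamma$, and it has at least four punctures. Since it is incompressible, neither of its tangles is trivial. By Lemma~\ref{Trivial} there is a core on each side of $\gamma$. These cores are separated, a contradiction.
\end{proof}

\section{Collections of circuits}\label{Circuits}

In this section we find cores. Replace each twist region by two parallel strands running from end to end, joined by a short transverse \emph{rung}. The strands and the edges of $G$ form a system $\Lambda$ of disjoint circles in $P$. Together with the rungs they form a trivalent plane graph $H$, and contracting the rungs gives back $G$.

The faces of $H$ are those of $G$. A rung lies in the boundary of a face exactly when that face is one of its end faces. Let $c(f)$ be the number of rungs in the boundary of $f$. We call $f$ \emph{flat} if $c(f)=2$. If $G$ has $m$ vertices then it has $m+2$ faces, so
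\begin{equation}\label{Index}
\sum_f\bigl(2-c(f)\bigr)=4.
\end{equation}

A \emph{circuit} is an embedded cycle in $H$ which, whenever it crosses a rung, arrives from one end of the twist region and leaves by the other. For example, each circle of $\Lambda$ is a circuit.

\begin{lemma}\label{Five}
If $H$ contains five disjoint circuits, then $G$ has two separated cores.
\end{lemma}

\begin{proof}
At each twist region, a circuit uses equally many edges at the two ends. Suppose an end face lies on one side of the circuit and both side faces lie on the other. Then the circuit uses both edges at that end, and hence all four edges. So the opposite end face lies on the same side as the first. This shows that the faces on either side of a circuit form a core.

Since $H$ is planar, it has no $K_5$ minor. So two of the five circuits are not joined by a rung. They bound disjoint disks, and the faces in these disks form separated cores.
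\end{proof}

\begin{lemma}\label{Singular}
If $G$ does not have two separated cores, then all but at most $4024$ of its faces are flat.
\end{lemma}

\begin{proof}
By Lemma~\ref{Five}, $\Lambda$ has at most four circles. So at most four faces have $c(f)=0$.

A face $f$ with $c(f)=1$ is bounded by a rung $v_f$ and an arc $\alpha_f$ of $\Lambda$. Since $G$ has no loops, some other rung $x_f$ has an endpoint in the interior of $\alpha_f$. The side faces of $x_f$ are distinct, so its other endpoint is not on $\alpha_f$. A circuit that enters $\alpha_f$ through $x_f$ is forced to continue toward a particular endpoint of $\alpha_f$. However, it may then leave along $\Lambda$ from either endpoint, crossing $v_f$ if necessary. This gives two constructions.
\begin{enumerate}
\item[(a)] Suppose an arc $I$ of $\Lambda$ contains $\alpha_f$ and both endpoints of $x_f$. Follow $I$ from $\alpha_f$ to the other endpoint of $x_f$, cross $x_f$, and leave $\alpha_f$ by the endpoint at which we started. This is a circuit.
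\item[(b)] Suppose $I$ and $J$ are disjoint arcs of $\Lambda$, the arcs $\alpha_f$ and $\alpha_{f'}$ are disjoint subarcs of $I$, and both $x_f$ and $x_{f'}$ end on $J$. Take the part of $J$ between these rungs, cross both rungs, and leave $\alpha_f$ and $\alpha_{f'}$ toward each other along $I$. This is again a circuit.
\end{enumerate}
In each case the circuit lies in the given arcs and in rungs with both endpoints on them.

Assume that at least $2009$ faces have $c(f)=1$. At least half of them have the same color, and a rung serves as $x_f$ for at most two faces. So we can select $n=503$ of them, all of one color and with distinct rungs $x_f$. Their arcs $\alpha_f$ have no edges in common. Mark the $2n$ endpoints of the rungs $x_f$. Cut $\Lambda$, at interior points of edges, into $k\leq n/15+4$ arcs that each contain at most $30$ marked points. At most $k$ of the arcs $\alpha_f$ are cut, and we discard the corresponding faces.

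Form a planar multigraph whose vertices are the $k$ arcs and whose edges are the remaining rungs $x_f$. A loop in this multigraph gives a circuit by (a). Three parallel edges give a circuit by (b), since two of the three arcs $\alpha_f$ lie in the same arc $I$, where they must be disjoint.

A planar multigraph on at most $k$ vertices with no loops and no three parallel edges has at most $6k$ edges. Deleting up to eight vertices from ours leaves at least $n-k-240$ edges, and $n-k-240>6k$. So we can find a circuit five times in succession, each time deleting the one or two arcs that it uses. These circuits are disjoint, contrary to Lemma~\ref{Five}.

Thus at most $2008$ faces have $c(f)=1$. By \eqref{Index}, at most $2\cdot4+2008-4=2012$ faces have $c(f)\geq3$.
\end{proof}

It remains to find circuits when part of the diagram is flat. The idea is to use the flat part to reconnect the arcs of $\Lambda$ that lie outside it.

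\begin{lemma}\label{Flat}
Suppose that disjoint cycles of $H$ bound nested disks $\Omega_1\subset\dots\subset\Omega_{7000}$, and that every face in $\Omega_{7000}$ is flat. Then $H$ contains five disjoint circuits.
\end{lemma}

\begin{proof}
A flat face is a rectangle with two rungs as opposite sides. Foliate it by arcs running from one rung to the other. This gives a nonsingular foliation of the interior of $\Omega_{7000}$, in which $\Lambda$ is a union of leaves. By the Poincar\'e--Bendixson theorem, a transverse arc meets each leaf at most once, and every half-leaf leaves each compact subset.

Put $s=167$ and $r=6700$. Starting in $\Omega_1$, draw a transverse arc $\tau$ that crosses $s$ edges of $\Lambda$ in succession. Each crossing passes at most one of the given cycles, so $\tau\subset\Omega_{200}$. Call one side of $\tau$ the upper side. Let $\ell_1,\dots,\ell_s$ be the upward half-leaves that start at the points of $\tau\cap\Lambda$, in order.

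Between $\ell_i$ and $\ell_{i+1}$ lies a sequence of flat faces, each separated from the next by a rung joining $\ell_i$ to $\ell_{i+1}$. For $1\leq j\leq r$ this sequence leaves $\Omega_{200+j}$. Let $x_{i,j}$ be its first rung lying in $\partial\Omega_{200+j}$. The parts of $\ell_i$ and $\ell_{i+1}$ below $x_{i,j}$ lie in $\Omega_{200+j}$, which is disjoint from $\partial\Omega_{201+j}$. So along each $\ell_i$, the rungs with second index $j$ come before those with second index $j+1$.

The parts of these sequences between $\tau$ and the rungs $x_{i,r}$ form an embedded disk, because no leaf meets $\tau$ twice. Let $\Sigma$ be a thin neighborhood of this disk. It meets $\Lambda$ in $s$ parallel arcs, each with a lower and an upper endpoint on $\partial\Sigma$.

Take any $q\leq20$ lower endpoints and any $q$ upper endpoints. We claim that they can be joined in order by disjoint paths in $\Sigma$ that obey the rule for circuits. One $q$-element subset of $\{1,\dots,s\}$ can be changed into any other by at most $2qs\leq r$ moves, each shifting one element to a vacant adjacent position. Let the paths run upward along the $\ell_i$. If the $j$th move is between positions $i$ and $i+1$, carry it out on the rung $x_{i,j}$. The order of the rungs along the $\ell_i$ keeps the paths disjoint, which proves the claim.

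Outside $\Sigma$, the $2s$ endpoints are paired by disjoint arcs of $\Lambda$ lying in a disk. Suppose five of these arcs join upper endpoints to lower endpoints. They do so in order, and the claim closes them up to five disjoint circuits.

Otherwise at least $82$ arcs have two upper endpoints, and equally many have two lower endpoints. Since $82>9\cdot9$, among the upper arcs there are ten that are nested or ten that lie side by side. The same holds for the lower arcs. Number the endpoints of each chosen family $1,\dots,20$, in the order of the $\ell_i$, and join equal numbers using the claim. A nested family pairs $i$ with $21-i$, and a side-by-side family pairs $2i-1$ with $2i$. We obtain ten disjoint circuits if the two families have the same type, and five if they do not.
\end{proof}

\section{The bridge number of a small knot}\label{Bridge}

We need two results about tree-width. Robertson, Seymour and Thomas proved that a planar graph of tree-width greater than $6g-5$ has a $g\times g$ grid minor \cite{RST}. De Mesmay, Purcell, Schleimer and Sedgwick proved that a knot with a diagram of tree-width at most $k$ either has an essential meridional planar surface or has bridge number at most $4k+4$ \cite{dMPSS}.

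\begin{lemma}\label{Width}
If the template $G$ does not have two separated cores, then its tree-width is at most $6\cdot10^6$.
\end{lemma}

\begin{proof}
Otherwise $G$ has a $10^6\times10^6$ grid minor. This grid contains $64^2=4096$ subgrids of size $14000\times14000$, separated from each other and from the border by unused rows and columns. Each subgrid has $7000$ concentric cycles. They give disjoint cycles in $G$, and hence in $H$. By planarity, the cycles from one subgrid bound nested disks, and the disks from different subgrids are disjoint. By Lemma~\ref{Singular}, one of these nests contains only flat faces. Lemmas~\ref{Flat} and~\ref{Five} then give two separated cores.
\end{proof}

\begin{theorem}\label{Main}
Let $K$ be a knot with a well twisted diagram. If the bridge number of $K$ is greater than $5\cdot10^7$, then its exterior contains an essential meridional planar surface, and $K$ is large.
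\end{theorem}

\begin{proof}
If the template $G$ has two separated cores, apply Theorem~\ref{Sufficient}. Otherwise Lemma~\ref{Width} bounds the tree-width of $G$. The graph of the diagram is obtained from $G$ by splitting each vertex into two adjacent vertices, and then subdividing and doubling edges. So its tree-width is at most $k=2\cdot6\cdot10^6+1$. Since $4k+4<5\cdot10^7$, the theorem of \cite{dMPSS} gives an essential meridional planar surface. By \cite{CGLS}, the knot is large.
\end{proof}

\begin{remark}
The Heegaard genus of a knot exterior is at most the bridge number. So small knots with well twisted diagrams also have bounded Heegaard genus and tunnel number. For the knots in Theorems~\ref{Sufficient} and~\ref{Main}, every non-integral surgery is Haken: it contains an incompressible surface by \cite{CGLS}, and it is irreducible by \cite{GL}.
\end{remark}

\begin{remark}\label{Example}
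The constant in Theorem~\ref{Main} cannot be lowered below four. Draw the complete graph on four vertices in the plane, replace its vertices by disks and its edges by twisted bands, and take the boundary. A core contains either one of the four complementary regions or all four disks. Any two of the regions meet a common band, and the disks together meet every band. So there are no two separated cores. For suitable parities the boundary is a knot, and Theorem~\ref{Generic} gives infinitely many choices of twisting, including alternating ones, for which it is small. These knots have bridge number four by \cite{BBK}. We made no attempt to optimize the upper bound, and we do not know the best constant.
\end{remark}

\begin{remark}
Our methods do not treat twist regions with a single crossing. In particular, we do not know whether the bridge numbers of all small alternating knots are bounded.
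\end{remark}

\end{document}
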